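\documentclass[12pt,reqno]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition}{Definition}
\newtheorem*{corollary}{Corollary}

\title{On the functions $K$ and $E$ generated by moments\\ without regular variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain complete asymptotic expansions, in the complex domain, of the functions
\[
K(z)=\frac1{2\pi i}\int z^{-s}\gamma(s)\dd s
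\qquad\text{and}\qquad
E(z)=\sum_{n\ge0}\frac{z^n}{\gamma(n+1)}\,.
\]
Kiro and Sodin found the leading terms under assumptions of boundedness and slow
variation. We replace these assumptions by concavity of $\log|\gamma|$ along rays.
For $K$ on the positive half-line, monotonicity of $|\gamma|$ along vertical lines
can be used instead. This removes the positive increase condition from the theorems
of Minchev--Savov and Haas on exponential functionals of subordinators.
\end{abstract}

\section{Introduction and main results}

\subsection{The functions $K$ and $E$.}
Let $\gamma$ be a zero-free analytic function in an angle
$|\arg(s+c_\gamma)|<\alpha_0$, where $c_\gamma>0$ and $\frac\pi2<\alpha_0\le\pi$,
and let $\gamma$ be positive on $(-c_\gamma,\infty)$. We write $g=\log\gamma$ for
the branch that is real on this ray. Under condition (A) below, the formulas
\[
K(z)=\frac1{2\pi i}\int_{\mathcal L_\alpha}z^{-s}\gamma(s)\dd s,
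\qquad
E(z)=\sum_{n\ge0}\frac{z^n}{\gamma(n+1)}
\]
define an entire function of $\log z$ and an entire function of $z$. Here
$\frac\pi2<\alpha<\alpha_0$, and $\mathcal L_\alpha$ is the pair of rays
$\arg s=\pm\alpha$, oriented upwards. These two functions are the kernels of the
summation method associated with the moments $\gamma(n+1)$.

The closest earlier work is that of Kiro and Sodin~\cite{KS}, which extends classical
results of Lindel\"of and Evgrafov~\cite{Ev} and is applied in~\cite{K1,K2}. Put
$L(s)=\gamma(s)^{1/s}$ and $\e(s)=sL'(s)/L(s)$. In~\cite{KS}, $\gamma$ is called
\emph{admissible} if $\e$ is positive and bounded on the positive ray, and
\begin{equation}\label{adm}
\int^\infty\frac{\e(\rho)}\rho\dd\rho=\infty,\qquad
\rho\e'(\rho)=o(\e(\rho)),\qquad
\e(\rho e^{i\theta})=(1+o(1))\e(\rho)
\end{equation}
as $\rho\to\infty$, uniformly in closed subangles. For admissible $\gamma$, Kiro and
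Sodin found the leading term of $K$ and, if $\limsup\e(\rho)<2$, that of $E$.

Conditions~\eqref{adm} force the phase $g(s)-s\log z$, rescaled around its saddle
point, to converge to the phase of Euler's gamma function. We show that no such
convergence is needed. The sign of one second derivative, on the contour
$\mathcal L_\alpha$ alone, controls the phase in the whole angle.

\subsection{Concavity along a ray.}
We will use the functions
\[
\Phi(s)=g'(s),\qquad h(s)=s^2g''(s),\qquad H(s)=sg'(s)-g(s)=s^2\frac{L'(s)}{L(s)}\,.
\]

\begin{definition}
Let $\frac\pi2<\alpha<\alpha_0$. The function $\gamma$ is \emph{$\alpha$-concave} if
\begin{itemize}
\item[{\rm(A)}] $g(\rho)/\rho\to+\infty$ and $\re g(\rho e^{i\alpha})/\rho\to-\infty$
as $\rho\to\infty$;
\item[{\rm(B)}] $g(s)=o\bigl(|s|^{3\pi/(2\alpha)}\bigr)$ as $s\to\infty$ in some angle
$|\arg s|\le\alpha+\delta$, $\delta>0$;
\item[{\rm(C)}] the function $\rho\mapsto\log|\gamma(\rho e^{i\alpha})|$ is concave for
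large $\rho$.
\end{itemize}
\end{definition}

Condition (A) serves to define $E$ and $K$. Condition (B) holds whenever
$g(s)=O(|s|^{3/2})$. Condition (C) says that $\re h(\rho e^{i\alpha})\le0$ for large
$\rho$.

\emph{An admissible function is $\alpha$-concave for every
$\alpha\in(\frac\pi2,\alpha_0)$.} Indeed, $h=s\e+s^2\e'$, so \eqref{adm} and Cauchy's
estimates give $h(s)=(1+o(1))s\e(|s|)$, and (C) follows. Conditions (A) and (B) follow
from $\log L(s)=\log L(|s|)+O(1)=O(\log|s|)$ and $L(\rho)\to\infty$.

\subsection{The saddle-point equation.}
Let $\gamma$ be $\alpha$-concave and let $w=\log z$. The saddle points of $g(s)-ws$ are
the solutions of $\Phi(s)=w$. For $\beta\le\alpha$ and a large fixed $\rho_0$, put
\[
S(\beta)=\{s\colon|\arg s|<\beta,\ |s|>\rho_0\},\qquad \Omega(\beta)=\Phi(S(\beta)).
\]
We will see in Section~\ref{s:der} that $\Phi$ is univalent in $S(\alpha)$, and that
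$|h(s)|\ge c|s|^{1/2}$ and $\Phi(s)\to\infty$ as $s\to\infty$ in any smaller angle.
For $w\in\Omega(\alpha)$, we denote by $s_w$ the solution lying in $S(\alpha)$. The
root $\sqrt{g''}$ is taken to be positive on the positive ray.

Our expansions involve the usual coefficients of the saddle-point method
(cf.~\cite{OS}),
\begin{equation}\label{aj}
a_j(s)=\frac1{j!\,(2g''(s))^j}\,\frac{{\rm d}^{2j}}{{\rm d}v^{2j}}
\left(\frac{g''(s)v^2/2}{g(s+v)-g(s)-g'(s)v}\right)^{j+1/2}\Bigg|_{v=0}.
\end{equation}
Thus $a_0=1$ and $a_1=\frac5{24}(g''')^2/(g'')^3-\frac18g''''/(g'')^2$. In all the
theorems below, $a_j=O(|h|^{-j})$.

\subsection{Asymptotics of the functions $K$ and $E$.}
Here are our main results.

\begin{theorem}\label{thK}
Let $\gamma$ be $\alpha$-concave, let $0<\beta<\alpha$, and let $N\ge1$. Then
\begin{equation}\label{eqK}
K(e^w)=\frac{e^{-H(s)}}{\sqrt{2\pi g''(s)}}
\Bigl(\,\sum_{j=0}^{N-1}(-1)^ja_j(s)+O\bigl(|h(s)|^{-N}\bigr)\Bigr),\qquad s=s_w,
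\end{equation}
uniformly as $w\to\infty$ in $\Omega(\beta)$.
\end{theorem}

\begin{theorem}\label{thE}
Let $\gamma$ be both $\alpha'$-concave and $\alpha$-concave, let
$\alpha'<\beta<\alpha$, and suppose that
\begin{equation}\label{small}
g''(\rho)\log\rho\to0,\qquad\rho\to\infty.
\end{equation}
Fix $N\ge1$ and a non-integer $\sigma\in(0,c_\gamma)$. Then, uniformly as $z\to\infty$
with $0\le\arg z\le\pi$,
\begin{equation}\label{eqE}
zE(z)+\sum_{0\le n<\sigma}\frac{z^{-n}}{\gamma(-n)}
=\mathcal T(\log z)+\mathcal T(\log z-2\pi i)+O(|z|^{-\sigma}),
\end{equation}
where $\mathcal T(w)=0$ for $w\notin\Omega(\beta)$, and
\begin{equation}\label{eqT}
\mathcal T(w)=\sqrt{\frac{2\pi}{g''(s)}}\;e^{H(s)}
\Bigl(\,\sum_{j=0}^{N-1}a_j(s)+O\bigl(|h(s)|^{-N}\bigr)\Bigr),\qquad s=s_w,
\end{equation}
for $w\in\Omega(\beta)$.
\end{theorem}

Since $E(\bar z)=\overline{E(z)}$, Theorem~\ref{thE} covers the whole plane.

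For admissible $\gamma$ we have $g''\sim L'/L$, and \eqref{small} holds. If also
$\limsup\e(\rho)<2$ and $\beta$ is close to $\frac\pi2$, then $\Omega(\beta)$ lies in
the strip $|\im w|<\pi$, and the second term on the right of~\eqref{eqE} is absent.
So the case $N=1$ contains Theorems~1 and~2 of~\cite{KS}. The possibility of dropping
the bound $2$ for admissible functions is mentioned in~\cite{KS}, without a statement
or a proof. For powers of the gamma function, see~\cite{Ev,Ge}.

The expansions add information in the admissible class too. There, Cauchy's estimates
give $g'''\sim-\e/s^2$ and $g''''\sim2\e/s^3$. Hence the relative error of the leading
term in~\eqref{eqK} is exactly $(1+o(1))/(24\,s\,\e(s))$.

\subsubsection{An example.}
The angle in Theorem~\ref{thK} cannot be enlarged in general. The function
$\gamma(s)=\exp\,(s+1)^b$ with $\frac32<b<2$ is $\alpha$-concave precisely for
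$\frac\pi2<\alpha<\frac{3\pi}{2b}$. Let $s+1=\rho e^{i\theta}$ with
$\frac{3\pi}{2b}<\theta<\pi$, and let $w=\Phi(s)=b(s+1)^{b-1}$. We have
\[
K(e^w)=\frac{e^w}{2\pi i}\int e^{v^b-wv}\dd v,
\]
where we may integrate over the rays $\arg v=-\frac\pi2$ and
$\arg v=\frac{3\pi}{2b}-\delta$. For small $\delta$, $\re(wv)\ge c|wv|$ on both rays,
and Watson's lemma gives
\[
e^{-w}K(e^w)\sim\frac{e^{2\pi ib}-1}{2\pi i}\,\Gamma(b+1)\,w^{-b-1}.
\]
But $e^{-w-H(s)}=\exp\bigl(-(b-1)\rho^be^{ib\theta}\bigr)$ decays faster than every
power of $\rho$. So \eqref{eqK} fails for every such $\theta$.

\subsubsection{}
Nor can condition~\eqref{small} be omitted. The function $\gamma(s)=e^{s^2/2}$ is
$\alpha$-concave for $\frac\pi2<\alpha<\frac{3\pi}4$, and
$\sum_{n\in\mathbb Z}e^{nw}/\gamma(n)=\sqrt{2\pi}\sum_{k\in\mathbb Z}e^{(w+2\pi ik)^2/2}$.
For real $w$, the terms with $k\ne0,-1$ add up to a quantity comparable with the whole
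sum.

\subsection{Examples of $\alpha$-concave functions.}
Products and positive powers of $\alpha$-concave functions are $\alpha$-concave. The
following functions satisfy the hypotheses of both theorems and, in general, are not
admissible.

\subsubsection{}
The functions $\exp\bigl(s\log^b(s+e)\bigr)$, $b>1$, and $\exp\,(s+1)^b$, $1<b<2$.
Here $\e(\rho)\to\infty$, and $E$ has order zero.

\subsubsection{}
Let $k$ be any real measurable function with $|k|\le\frac13$, put
$\kappa(\rho)=\exp\int_1^\rho k(u)\frac{{\rm d}u}u$, and assume that
$\int^\infty\kappa(\rho)\frac{{\rm d}\rho}\rho=\infty$. Define $g$ by $g(0)=g'(0)=0$ and
\[
g''(s)=\frac1{s+1}\exp\int_1^\infty k(u)\Bigl(\frac1u-\frac1{u+s}\Bigr)\dd u.
\]
In closed subangles of $|\arg s|<\pi$ we have $|h(s)|\asymp|s|\kappa(|s|)$ and
$|\arg h(s)-\arg s|\le\frac13|\arg s|+o(1)$. Hence $\gamma$ is $\alpha$-concave for all
$\alpha\in(\frac{3\pi}4,\pi)$, and $\e(\rho)\asymp\kappa(\rho)$. In particular,
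$\e(\rho)$ may have lower limit $0$ and upper limit $\infty$.

\subsection{Asymptotics on the positive ray.}
For positive $z$, analyticity in a half-plane is enough, and concavity can be traded
for monotonicity.

\begin{theorem}\label{thR}
Let $\gamma$ be analytic and zero-free in a half-plane $\re s>\sigma_0$, and positive
on $(\sigma_0,\infty)$. Suppose that $t\mapsto|\gamma(\sigma+it)|$ is non-increasing on
$[0,\infty)$ for every $\sigma>\sigma_0$, and that $h(\rho)\to\infty$. Then
\[
K(x)=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}x^{-s}\gamma(s)\dd s
\]
converges absolutely and does not depend on $\sigma$ for large $\sigma$, and
$K\in C^\infty(0,\infty)$. Expansion~\eqref{eqK} holds with $s=\rho\to\infty$ and
$w=\Phi(\rho)$. Moreover, for $x=e^{\Phi(\rho)}$ and each $n\ge1$,
\[
K^{(n)}(x)=(-1)^n\frac{\rho(\rho+1)\cdots(\rho+n-1)}{x^n}\,K(x)\bigl(1+O(1/h(\rho))\bigr).
\]
\end{theorem}

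Tauberian theorems like that of Feigin and Yashchin~\cite{FY} give the leading term
once $|\gamma|$ is known to have a suitable integrable majorant on vertical lines. In
Theorem~\ref{thR} no decay is assumed. The proof is in Appendix~A.

\subsection{Functions of positive type and exponential functionals.}
For a function of positive type in Beurling's sense (see~\cite[Appendix~B]{KS}),
\[
g(s)=A+Bs+(s-a)^2\int_0^\infty\frac{{\rm d}\mu(u)}{u+s},\qquad
\im\Phi(s)=-\int_0^\infty\im\frac{(u+a)^2}{(u+s)^2}\dd\mu(u).
\]
The last expression is non-negative in the first quadrant, which is the monotonicity
required in Theorem~\ref{thR}. So that theorem applies to every function of positive
type with $h(\rho)\to\infty$.

Next, let $(Y_t)$ be a possibly killed subordinator with Laplace exponent
\[
\phi(s)=q+ds+\int_0^\infty(1-e^{-sy})\,\mu({\rm d}y)\not\equiv0.
\]
Let $\mathcal I=\int_0^\infty e^{-Y_t}\dd t$ be its exponential functional, and put
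$\gamma(s)=\mathbb E\,\mathcal I^{s-1}$.

\begin{corollary}
Suppose that $d=0$ or that $\mu$ is infinite. Let $\omega$ be the inverse of the
function $\rho\mapsto\rho/\phi(\rho)$. Then $\mathcal I$ has a smooth density $f$ on
$(0,\infty)$ and, for each $n\ge0$, as $x\uparrow1/d\in(0,\infty]$,
\[
f^{(n)}(x)=C_\phi\Bigl(-\frac{\omega(x)}x\Bigr)^n\sqrt{\omega'(x)}\,
\exp\Bigl(-\int_{1/\phi(1)}^x\frac{\omega(y)}y\dd y\Bigr)
\Bigl(1+O\Bigl(\frac{x\omega'(x)}{\omega(x)^2}\Bigr)\Bigr).
\]
Here $C_\phi=(2\pi)^{-1/2}\phi(1)\exp\int_1^2\log\gamma(u)\dd u$, and the $O$-term
tends to zero.
\end{corollary}

For $d=0$, and under the positive increase condition
$\limsup\rho\phi'(\rho)/\phi(\rho)<1$, the leading term is due to Minchev and
Savov~\cite{MS}. Under the same condition, Haas~\cite{Ha} independently treated the
case $n=q=0$, with the error $O(1/\omega(x))$ to which ours then reduces. It was
suggested in~\cite[Remark~3.2]{MS} and in~\cite[Section~3.2.5]{MS2} that positive
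increase may be necessary. The Corollary, proved in Appendix~B, shows that it can be
dropped altogether.

\section{Preliminaries}

In Sections 2--4, $\gamma$ is $\alpha$-concave. Positive constants $c,C$ may depend on
$\gamma$ and on the fixed parameters, and $\asymp$ denotes two-sided bounds with such
constants. Put
\[
m=\frac{2\alpha}\pi\in(1,2),\qquad a=m-1,\qquad s=\zeta^m,\qquad
P(\zeta)=\frac{h(\zeta^m)}{\zeta^2},\qquad G(w,s)=g(s)-ws.
\]
The angle $|\arg s|<\alpha$ corresponds to the half-plane $\re\zeta>0$, and
\begin{equation}\label{Phi'}
g''(\zeta^m)=\zeta^{-2a}P(\zeta),\qquad
\frac{\rm d}{{\rm d}\zeta}\Phi(\zeta^m)=m\zeta^{-a}P(\zeta).
\end{equation}

Let $\mathcal P$ be the class of functions that are analytic with positive real part in
$\re\zeta>0$ and are real on the positive ray. The maximum principle, applied to
$\arg p$ in a quadrant, gives the classical inequality
\begin{equation}\label{argp}
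|\arg p(\zeta)|\le|\arg\zeta|,\qquad p\in\mathcal P.
\end{equation}

\subsection{Positivity of $\re P$.}
We first carry condition (C) from the contour into the angle.

\begin{lemma}\label{lemP}
There is $T>0$ such that $\re P(\zeta)>0$ whenever $\re\zeta>0$ and $|\zeta|>T$.
\end{lemma}

\begin{proof}
By (B) and Cauchy's estimates, $P(\zeta)=o(|\zeta|)$ in the closed half-plane. By (C),
$\re P(it)\ge0$ for $|t|\ge T_0$, with some $T_0>0$. The smooth function
$\re P(T_0e^{i\ph})$ is non-negative at $\ph=\pm\frac\pi2$, so it is at least
$-C\cos\ph$ for $|\ph|\le\frac\pi2$. Hence, for some $C_0>0$, the function
$U=\re(P+C_0/\zeta)$ is non-negative on the boundary of the domain
$\{\re\zeta>0,\ |\zeta|>T_0\}$. The map $\tilde\zeta=\zeta-T_0^2/\zeta$ takes this
domain conformally onto the right half-plane. By the Phragm\'en--Lindel\"of principle,
$U\ge0$ in the domain.

The function $xU(x)$ is unbounded as $x\to\infty$. Otherwise
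$g''(\rho)\le C\rho^{1/m-2}$, and $\Phi(\rho)$ is bounded above, contrary to (A). Choose
$b>T_0$ with $\tilde b\,U(b)>2C_0$. Harnack's inequality in the half-plane gives
\[
U(\zeta)\ge U(b)\,\frac{\tilde b\,\re\tilde\zeta}{|\tilde\zeta+\tilde b|^2}
=(1+o(1))\,\tilde b\,U(b)\re\frac1\zeta
\]
uniformly as $\zeta\to\infty$, because $\re\tilde\zeta=(1-T_0^2|\zeta|^{-2})\re\zeta$.
Thus $U>C_0\re(1/\zeta)$ for large $|\zeta|$.
\end{proof}

\subsection{Derivatives of $g$.}\label{s:der}
By Lemma~\ref{lemP}, $P(\cdot+T)\in\mathcal P$. Therefore
\begin{equation}\label{argP}
|\arg P(\zeta)|\le|\arg(\zeta-T)|,\qquad\re\zeta>T.
\end{equation}
By Harnack's inequality, $(x-T)P(x)$ is non-decreasing for $x>T$. So, for large $\rho$,
\begin{equation}\label{hlow}
h(\rho)\ \text{increases},\qquad h(\rho)\ge c\rho^{1/m}\ge c\sqrt\rho.
\end{equation}
By (A) and convexity, $\Phi(\rho)\to\infty$. Since $\Phi'(\rho)=h(\rho)/\rho^2$,
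\eqref{hlow} and dominated convergence give $\Phi(\rho)=o(h(\rho))$.

By Montel's theorem, every sequence $R_n\to\infty$ has a subsequence along which
$P(R_n\zeta)/P(R_n)$ converges, locally uniformly in $\re\zeta>0$, to a function
$p\in\mathcal P$. We call such $p$ \emph{limit functions}. It follows that
\begin{equation}\label{harn}
|P(\zeta)|\asymp\re P(\zeta)\asymp P(R)
\end{equation}
when $R$ is large and $\zeta/R$ stays in a compact subset of the open half-plane. In
particular, $|g''(s)|\asymp g''(\rho)$ when $\rho$ is large and $s/\rho$ stays in a
compact subset of the angle $|\arg s|<\alpha$.

Now view $\Phi$ as a function of $u=\zeta^{1-a}$. By~\eqref{Phi'},
${\rm d}\Phi/{\rm d}u=mP/(1-a)$. This has positive real part in the convex domain
$\{|\arg u|<(1-a)\frac\pi2,\ \re u>T^{1-a}\}$, which contains the image of $S(\alpha)$
if $\rho_0$ is large. By the Noshiro--Warschawski criterion, $\Phi$ is univalent in
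$S(\alpha)$.

Finally, integrate ${\rm d}\Phi/{\rm d}u$ along the vertical segment $[\re u,u]$ and
along the ray through $u$, and use~\eqref{harn}. For $\beta<\alpha$ and large $s$ with
$0\le\arg s\le\beta$, we obtain
\begin{equation}\label{Phi}
\im\Phi(s)\asymp g''(|s|)\im s,\qquad|\Phi(s)|\asymp\Phi(|s|)=o(h(|s|)).
\end{equation}

\subsection{A two-point inequality.}
If $w=\Phi(\eta^m)$, then~\eqref{Phi'} gives
\begin{equation}\label{G'}
\frac{\rm d}{{\rm d}\zeta}G(w,\zeta^m)=m^2(\zeta-\eta)D_P(\zeta,\eta),
\end{equation}
where
\[
D_p(\zeta,\eta)=\int_0^1\Bigl(\frac\zeta{\xi_t}\Bigr)^ap(\xi_t)\dd t,
\qquad\xi_t=\eta+t(\zeta-\eta).
\]
The next lemma is the main step of the paper. It will show that $\re G$ falls off from
the saddle point along vertical lines in the $\zeta$-plane, and rises along horizontal
ones. Let $Q=\{\re\zeta>0,\ \im\zeta\ge0\}$.

\begin{lemma}\label{lemD}
If $p\in\mathcal P$ and $0<a<1$, then $\re D_p(\zeta,\eta)>0$ for all $\zeta,\eta\in Q$.
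\end{lemma}

\begin{proof}
Assume first that $p$ is bounded and analytic in a neighbourhood of the closed
half-plane. For $\zeta,\eta\in\bar Q\setminus\{0\}$ we have $|\xi_t|\ge t|\zeta|$. So
$D_p$ is bounded and continuous on $(\bar Q\setminus\{0\})^2$, and analytic in each
variable in the open quadrant. By the minimum principle in each variable, the
inequality $\re D_p\ge0$ need only be checked when both points lie on the boundary
rays. Let $x,y>0$.

If $\zeta$ and $\eta$ lie on the same ray, then $\zeta/\xi_t>0$ and there is nothing to
prove.

If $\zeta=iy$ and $\eta=x$, put $\ph=\arg\xi_t$. By~\eqref{argp}, the argument of the
integrand is at most $a(\frac\pi2-\ph)+\ph\le\frac\pi2$ in absolute value.

If $\zeta=x$ and $\eta=iy$, we have to show that
\begin{equation}\label{mixed}
\re\Bigl[(x+iy)\int_{iy}^x\xi^{-a}p(\xi)\dd\xi\Bigr]\ge0.
\end{equation}
The function $v(\xi)=-\xi^{-a}/a$ maps $\bar Q\setminus\{0\}$ onto a convex angle. The
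function
\[
b(t)=\re\bigl[(x+iy)(v(t)-v(iy))\bigr],\qquad t>0,
\]
tends to $-\infty$ as $t\to0$, while
\[
ay^ab(x)=x\cos\tfrac{\pi a}2+y\sin\tfrac{\pi a}2-x^{1-a}y^a
\ge(1-a)x+ay-x^{1-a}y^a\ge0.
\]
Hence $b(x')=0$ for some $x'\in(0,x]$. Since $\im(v(x')-v(iy))<0$, this means that
\[
(x+iy)(v(x')-v(iy))=-i\lambda\quad\text{with }\lambda>0.
\]
Integrate from $iy$ to $x'$ along the preimage of the segment $[v(iy),v(x')]$. We have
$\xi^{-a}p\dd\xi=\xi p\dd v$, and $\im(\xi p(\xi))\ge0$ by~\eqref{argp}. So this part
of the integral equals $(v(x')-v(iy))M$ with $\im M\ge0$, and it contributes
$\lambda\im M\ge0$ to~\eqref{mixed}. The integral from $x'$ to $x$ is real and
non-negative. This proves~\eqref{mixed}.

A general $p\in\mathcal P$ is the locally uniform limit, as $\delta\downarrow0$, of the
functions $1/(\delta+1/p(\zeta+\delta))$, to which the above applies. So $\re D_p\ge0$
on $Q\times Q$. When both points are real, $D_p>0$. The strong minimum principle,
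applied first in $\eta$ and then in $\zeta$, makes the inequality strict everywhere.
\end{proof}

Applying the lemma to the limit functions, we see that
\begin{equation}\label{Dlow}
\re D_P(\zeta,\eta)\ge cP(R)
\end{equation}
when $R$ is large and $\zeta/R$, $\eta/R$ stay in a compact subset of $Q$.

\subsection{Strict concavity on intermediate rays.}
The next lemma is used only for Theorem~\ref{thE}.

\begin{lemma}\label{lemray}
Suppose that $\gamma$ is also $\alpha'$-concave and that $\alpha'<\beta<\alpha$. Then
$\re h(\rho e^{i\beta})\le-c\,h(\rho)$ for large $\rho$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemP}, $|\arg h(\rho e^{i\theta})-\pi\theta/\alpha|<\frac\pi2$ for
$|\theta|<\alpha$ and large $\rho$. The same fact for $\alpha'$ gives, by continuity,
$\arg h(\rho e^{i\alpha'})\ge\frac\pi2$. Let $p$ be a limit function, and put
$A(s)=2\arg\zeta+\arg p(\zeta)$. This bounded harmonic function is at least $\frac\pi2$
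on the ray $\arg s=\alpha'$, has lower limit at least $\frac\pi2$ on the ray
$\arg s=\alpha$, and vanishes on the positive ray. By the minimum principle,
$A(e^{i\beta})>\frac\pi2$. Also
$A(e^{i\beta})\le\pi\beta/\alpha+\frac\pi2<\frac{3\pi}2$. So every limit point of
$h(\rho e^{i\beta})/h(\rho)$ has negative real part.
\end{proof}

\subsection{A neighbourhood of the saddle point.}
We need Laplace's method in the following uniform version. Given $s_0$, put
\[
\Delta(s)=g(s)-g(s_0)-g'(s_0)(s-s_0).
\]

\begin{lemma}\label{lemsp}
Let $0<\delta<1$. Let $g$ be any function that is analytic and satisfies
$|g''(s)|\le|g''(s_0)|/\delta$ in the disk $|s-s_0|\le\delta|s_0|$, with
$\lambda=|s_0^2g''(s_0)|\ge1$. Let $s(\tau)$, $|\tau|\le\delta$, be a $C^1$ arc in the
domain of $g$ such that
\[
s(0)=s_0,\qquad|s'(\tau)|\le|s_0|/\delta,\qquad\re\Delta(s(\tau))\ge\delta\lambda\tau^2.
\]
Then $a_j(s_0)=O(\lambda^{-j})$, and the integral over this arc satisfies
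\[
\int e^{-\Delta(s)}\dd s=\frac{\sqrt{2\pi}}{\sqrt{g''(s_0)}}
\Bigl(\,\sum_{j=0}^{N-1}a_j(s_0)+O(\lambda^{-N})\Bigr),
\]
where $\re\bigl(s'(0)\sqrt{g''(s_0)}\bigr)>0$. For $N=1$, this remains true if the
integrand is multiplied by an analytic function that equals $1$ at $s_0$ and is bounded
by $1/\delta$ on the disk and on the arc. The constants depend only on $\delta$, $j$
and $N$.
\end{lemma}

\begin{proof}
Let $h_0=s_0^2g''(s_0)$, and write $\Delta(s_0(1+v))=\frac12h_0u^2$ with $u=v+O(v^2)$.
We have $|u^2/v^2|\le1/\delta$ for $|v|\le\delta$. So the inverse function $v=V(u)$ is
analytic and bounded in a disk, with the radius and the bound depending only on
$\delta$. Choose $\tau_0=\tau_0(\delta)>0$ so that the subarc $|\tau|\le\tau_0$ is
mapped into the concentric disk of half the radius. The rest of the arc contributes
$O(|s_0|e^{-c\lambda})$. The subarc contributes
\[
s_0\int_{u_-}^{u_+}e^{-h_0u^2/2}\,V'(u)\dd u,\qquad\re(h_0u_\pm^2)\ge c\lambda.
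\]
Since $\re(h_0u(\tau)^2)>0$ for $\tau\ne0$, the real part of $s_0\sqrt{g''(s_0)}\,u(\tau)$
has the sign of $\tau$. Thus $u_-$ and $u_+$ lie in opposite components of
$\{\re(h_0u^2)>0\}$.

Integrate along $[u_-,0]$ and $[0,u_+]$, where $\re(h_0u^2)\ge c\lambda|u|^2$, and
write $V'(u)=\sum_{n<2N}b_nu^n+O(|u|^{2N})$. The remainder contributes
$O(|s_0|\lambda^{-N-1/2})$. In the other terms, extend the two segments to rays, at the
cost of $O(|s_0|e^{-c\lambda})$. The resulting Gaussian integrals give the expansion,
with the terms $(2j-1)!!\,b_{2j}h_0^{-j}$. By Lagrange's inversion formula, these are
the quantities~\eqref{aj}. An additional factor in the integrand is absorbed into $V'$
and does not change $b_0=1$.
\end{proof}

\section{Proof of Theorem~\ref{thK}}

By symmetry we may assume that $0\le\arg s_w\le\beta$. In this section and the next, we
write
\[
s_w=\rho e^{i\theta}=\eta^m,\qquad\eta=x+iy,\qquad R=|\eta|,\qquad
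\Delta(s)=G(w,s)+H(s_w).
\]
This is the function $\Delta$ of Lemma~\ref{lemsp} for $s_0=s_w$. Note that $x\asymp R$
and $h(\rho)=R^2P(R)$. An integral of $e^{\pm\Delta}$ is called \emph{negligible} if it
is $O(\rho e^{-ch(\rho)})$. Such a quantity is $O(|g''(s_w)|^{-1/2}|h(s_w)|^{-N})$ for
every $N$.

We move $\mathcal L_\alpha$, which is the line $\re\zeta=0$, to the line $\re\zeta=x$.
Put $\zeta_t=x+it$ and $F(t)=\re\Delta(\zeta_t^m)$. We will prove that
\begin{equation}\label{Fbound}
F(t)\le-cP(R)\min\bigl((t-y)^2,\,R|t-y|\bigr),\qquad t\in\mathbb R.
\end{equation}

\subsection{The range $0\le t\le y+R$.}
By~\eqref{G'}, $F'(t)=-m^2(t-y)\re D_P(\zeta_t,\eta)$. Since $F(y)=0$, the
bound~\eqref{Fbound} follows from~\eqref{Dlow}.

\subsection{The range $t\ge y+R$.}
Here we write
\[
-F'(t)=m^2\int_y^t\re\bigl[(\zeta_t/\zeta_v)^aP(\zeta_v)\bigr]\dd v.
\]
Let $\chi=\frac\pi2-\arg\zeta_v=\arctan(x/v)$. Then $0\le\arg(\zeta_t/\zeta_v)\le\chi$.
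By~\eqref{argP} and the concavity of the arctangent,
$|\arg P(\zeta_v)|\le\frac\pi2-(1-T/x)\chi$. So, for large $R$, the argument of the
expression in brackets is at most $\frac\pi2-\frac12(1-a)\chi$ in absolute value, and
the integrand is positive.

For $y\le v\le y+R$ we have $\chi\ge c$, $|\zeta_t/\zeta_v|\ge1$ and
$|P(\zeta_v)|\ge cP(R)$. Hence $-F'(t)\ge cRP(R)$, and~\eqref{Fbound} follows.

\subsection{The range $t<0$.}
Since $\re g$ takes equal values at conjugate points,
\[
F(-t)=F(t)-2\im w\cdot\im\zeta_t^m,\qquad t>0.
\]
By~\eqref{Phi}, $\im w\ge cP(R)R^{-a}y$. Since $m<2$, we also have
$\im\zeta_t^m\ge ct|\zeta_t|^a\ge ctR^a$. Therefore
\[
F(-t)\le-cP(R)\bigl[\min\bigl((t-y)^2,R|t-y|\bigr)+ty\bigr].
\]
The expression in square brackets is at least $c(t+y)^2$ for $t\le2R$, and at least
$R(t+y)/3$ for $t\ge2R$. This completes the proof of~\eqref{Fbound}.

\subsection{Moving the contour.}
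Fix $w$. By (A) and~\eqref{Fbound}, the function $(1+\zeta)^3e^{G(w,\zeta^m)}$ is
bounded on both sides of the strip $0\le\re\zeta\le x$. By (B) it has finite order, so
it is bounded in the strip. Cauchy's theorem now gives
\[
K(e^w)=\frac{e^{-H(s_w)}}{2\pi i}\int e^{\Delta(s)}\dd s,
\]
the integral being taken over the curve $s(\tau)=(\eta+iR\tau)^m$, $\tau\in\mathbb R$.
On this curve, $\re\Delta\le-ch(\rho)\min(\tau^2,|\tau|)$ and
$|s'(\tau)|\le C\rho(1+|\tau|)$. So the part $|\tau|\ge\delta$ is negligible for each
fixed $\delta>0$.

For small $\delta$, \eqref{harn} allows us to apply Lemma~\ref{lemsp}, with $-g$ in
place of $g$, to the part $|\tau|\le\delta$. The change of sign replaces $a_j$ by
$(-1)^ja_j$. The required root of $-g''(s_w)$ is $-i\sqrt{g''(s_w)}$, because
$-is'(0)\sqrt{g''(s_w)}=mR\sqrt{P(\eta)}$ has positive real part. This
gives~\eqref{eqK}.\qed

\section{Proof of Theorem~\ref{thE}}

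As in~\cite{Ev,KS}, we pass from the series to integrals by a formula of Abel--Plana
type. The idea of leaving the point $-\sigma$ along a ray in the left half-plane is
taken from~\cite{KS}.

\subsection{Applying the Abel--Plana summation.}
If $|\arg\zeta|\le\frac12$, then $|\arg h|\le\frac32+o(1)$ by~\eqref{argP}. Since
$\frac32<\frac\pi2$, for a large fixed $\rho_1$ we have
\begin{equation}\label{convex}
\re h(s)\ge c\,h(|s|),\qquad|\arg s|\le m/2,\quad|s|\ge\rho_1.
\end{equation}
Integrating twice along rays, we see that $\re g(s)/|s|\to+\infty$ uniformly in this
angle.

By a \emph{path} we mean a piecewise smooth curve in the domain of $\gamma$ that lies in
$\im s\ge0$, starts at $-\sigma$, and ends with a half-line in the angle
$0\le\arg s\le m/2$. The integral
\[
I(w)=\int_{-\sigma}^\infty e^{-G(w,s)}\dd s
\]
may be taken along any path.

Let $w=\log r+i\psi$ with $0\le\psi\le\pi$. Let $\Gamma$ be a path that meets the real
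axis only at $-\sigma$, and let $\bar\Gamma$ be its mirror image. By the residue
theorem,
\[
\sum_{n>-\sigma}\frac{e^{nw}}{\gamma(n)}
=\int_\Gamma\frac{e^{-G(w,s)}}{1-e^{2\pi is}}\dd s
+\int_{\bar\Gamma}\frac{e^{-G(w-2\pi i,s)}}{1-e^{-2\pi is}}\dd s.
\]
The sum is the left-hand side of~\eqref{eqE} for $z=e^w$. Use the identity
$\frac1{1-v}=1+\frac v{1-v}$ in both integrals. Since $\psi+2\pi\ge2\pi$ and
$4\pi-\psi\ge2\pi$, we obtain
\begin{equation}\label{AP}
\Bigl|\sum_{n>-\sigma}\frac{e^{nw}}{\gamma(n)}-I(w)-I(w-2\pi i)\Bigr|
\le2\mathcal R,\qquad
\mathcal R=\int_\Gamma\frac{|e^{-G(\log r+2\pi i,\,s)}|}{|1-e^{2\pi is}|}\,|{\rm d}s|.
\end{equation}

\subsection{Estimating the main integral.}
We will show that, uniformly in $\im w\in\mathbb R$,
\begin{equation}\label{Iw}
I(w)=\mathcal T(w)+O(e^{-\sigma\re w}),\qquad\re w\to+\infty.
\end{equation}
By symmetry, let $\im w\ge0$. We consider three cases:
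\begin{itemize}
\item[(I)] $w=\Phi(\rho e^{i\theta})$ with $0\le\theta\le m/2$;
\item[(II)] $w=\Phi(\rho e^{i\theta})$ with $m/2<\theta\le\beta$;
\item[(III)] $w\notin\Omega(\beta)$.
\end{itemize}
In the first two cases $\rho\to\infty$, and we take $\mathcal T(w)$ to be given
by~\eqref{eqT}. In these cases we also construct a path $\Gamma_w$ such that
\begin{equation}\label{abs}
\int_{\Gamma_w}|e^{-G(w,s)}|\,|{\rm d}s|\le C\rho\,e^{\re H(s_w)}+Ce^{-\sigma\re w}.
\end{equation}

\subsection{Case I: $0\le\theta\le m/2$.}
Let $\Gamma_w$ consist of the polygonal line with vertices $-\sigma$, $-\sigma+i$,
$\rho_1e^{i\theta}$, followed by the ray $e^{i\theta}[\rho_1,\infty)$. Parametrize the
ray by $s(\tau)=s_w(1+\tau)$. By~\eqref{convex}, $\re\Delta(s(\tau))$ is convex. It has
a double zero at $\tau=0$, and its second derivative is at least $ch(\rho)$ for
$|\tau|\le\frac12$. Hence $\re\Delta\ge ch(\rho)\min(\tau^2,|\tau|)$ on the ray.

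On the polygonal line, $\Delta(s)=\Delta(\rho_1e^{i\theta})+O(|w|)$, and $|w|=o(h(\rho))$
by~\eqref{Phi}. So $\re\Delta\ge ch(\rho)$ there. Thus everything except the arc
$|\tau|\le\delta$ is negligible, and Lemma~\ref{lemsp} gives~\eqref{Iw}. The branch of
the root is the right one, since $s'(0)\sqrt{g''(s_w)}=\eta\sqrt{P(\eta)}$ has positive
real part. The same estimates give~\eqref{abs}.

\subsection{Case II: $m/2<\theta\le\beta$.}
Fix $\beta_1\in(\beta,\alpha)$. Let $\zeta_-$ be the point where the line $\im\zeta=y$
meets the ray $\arg\zeta=\beta_1/m$. Put $\zeta_+=\eta+2R$, $s_\pm=\zeta_\pm^m$ and
$\ph_+=\arg\zeta_+$. Then $c\le\ph_+<\frac12$. We take
$\Gamma_w=J_1+J_2+J+J_3$, where
\begin{itemize}
\item $J_1$ goes vertically from $-\sigma$ to the ray $\arg s=\beta_1$, and then along
this ray to $\rho_1e^{i\beta_1}$;
\item $J_2$ is the segment $[\rho_1e^{i\beta_1},s_-]$;
\item $J$ is the image of the segment $[\zeta_-,\zeta_+]$ under $\zeta\mapsto\zeta^m$;
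\item $J_3$ is the half-line $s_++te^{ia\ph_+}$, $t\ge0$.
\end{itemize}
We may assume that $\rho_1|\cos\beta|>\sigma$, and that Lemma~\ref{lemray}
and~\eqref{hlow} apply beyond $\rho_1$ on the rays $\arg s=\beta$ and $\arg s=\beta_1$.
The path $\Gamma_w$ stays at distance at least $c$ from the integers.

\subsubsection{Integral over $J$.}
Put $s(\tau)=(\eta+R\tau)^m$. Here $\tau_-\le\tau\le2$, with $-1\le\tau_-\le-c$. The
points $\eta/R+\tau$ stay in a compact subset of $Q$. By~\eqref{G'} and~\eqref{Dlow},
\begin{equation}\label{onJ}
\frac1\tau\,\frac{\rm d}{{\rm d}\tau}\re\Delta(s(\tau))\ge ch(\rho),
\qquad\re\Delta(s(\tau))\ge ch(\rho)\tau^2.
\end{equation}
Also $s'(0)\sqrt{g''(s_w)}=mR\sqrt{P(\eta)}$. By Lemma~\ref{lemsp}, the integral of
$e^{-G}$ over $J$ has the form~\eqref{eqT}. The integral of $|e^{-G}|$ is at most
$C\rho e^{\re H(s_w)}$.

\subsubsection{Integral over $J_3$.}
On $J_3$ we have $|s|\ge|s_+|$ and $0\le\ph\le\ph_+$, where $\ph=\arg\zeta$.
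By~\eqref{Phi'} and~\eqref{argP},
\[
\bigl|\arg\bigl(e^{2ia\ph_+}g''(s)\bigr)\bigr|\le2a(\ph_+-\ph)+\ph+o(1)\le1+o(1).
\]
So $\re\Delta$ is a convex function of $t$ on $J_3$. This half-line is tangent to $J$
at $s_+$. By~\eqref{onJ}, the value at $t=0$ is at least $ch(\rho)$, and the slope
there is at least $ch(\rho)/\rho$. Hence $\re\Delta\ge ch(\rho)(1+t/\rho)$, and the
integral of $|e^{-\Delta}|$ over $J_3$ is negligible.

\subsubsection{Integrals over $J_1$ and $J_2$.}
The curve $J_1$ is fixed, and $\re s\le-\sigma$, $\im s\ge0$ on it. So
$|e^{-G}|\le Ce^{-\sigma\re w}$ on $J_1$.

On $J_2$, put $f(t)=-\re G(w,te^{i\beta_1})$. By Lemma~\ref{lemray} and~\eqref{hlow},
$f''(t)\ge ct^{-3/2}$ for $t\ge\rho_1$. At a point where $f'(t)\le0$, integration by
parts gives
\begin{equation}\label{fall}
f(t)\le f(\rho_1)-\int_{\rho_1}^t(v-\rho_1)f''(v)\dd v\le-\sigma\re w-c\sqrt t+C.
\end{equation}
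Such points contribute $O(e^{-\sigma\re w})$. At the other points of $J_2$, convexity
and~\eqref{onJ} give $f(t)\le f(|s_-|)\le\re H(s_w)-ch(\rho)$. Since $|s_-|\le\rho$,
their contribution is negligible. This proves~\eqref{Iw} and~\eqref{abs} in Case~II.

\subsubsection{The boundary ray.}\label{s:bdry}
Let $\theta=\beta$. Estimate~\eqref{fall} holds with $\beta$ in place of $\beta_1$, and
then $f'(\rho)=0$ and $f(\rho)=\re H(s_w)$. Therefore the right-hand side
of~\eqref{abs} is $O(e^{-\sigma\re w})$.

\subsection{Case III: $w\notin\Omega(\beta)$.}
The point $\re w$ belongs to $\Omega(\beta)$, so the segment $[\re w,w]$ contains a
boundary point $w_*$ of $\Omega(\beta)$. Since $\Phi(s)\to\infty$ in $S(\beta)$, we have
$w_*=\Phi(s_*)$ with $s_*\in\partial S(\beta)$. As $\re w_*$ is large and $\im w_*\ge0$,
\eqref{Phi} shows that $\arg s_*=\beta$. For $\im s\ge0$ we have
$|e^{ws}|\le|e^{w_*s}|$. So, by~\ref{s:bdry},
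\begin{equation}\label{out}
\int_{\Gamma_{w_*}}|e^{-G(w,s)}|\,|{\rm d}s|\le Ce^{-\sigma\re w}.
\end{equation}
This completes the proof of~\eqref{Iw}.

\subsection{Estimating the remainder.}
It remains to bound $\mathcal R$ in~\eqref{AP} for a suitable $\Gamma$. For $\im s\ge0$
we have $|1-e^{2\pi is}|\ge c\min(1,\operatorname{dist}(s,\mathbb Z))$.

If the segment $[\log r,\log r+2\pi i]$ contains a boundary point $w_*$ of
$\Omega(\beta)$, we take $\Gamma=\Gamma_{w_*}$. As in~\eqref{out}, we get
$\mathcal R=O(r^{-\sigma})$.

Otherwise the segment lies in $\Omega(\beta)$. For $0\le t\le2\pi$, let $s(t)$ be the
saddle point for $\log r+it$, and let $\rho(t)=|s(t)|$. Then $\rho(t)\to\infty$
uniformly as $r\to\infty$. By~\eqref{Phi} and~\eqref{small},
\begin{equation}\label{ims}
\frac{\im s(t)}{\log\rho(t)}\ge\frac c{g''(\rho(t))\log\rho(t)}\to\infty,
\qquad\pi\le t\le2\pi.
\end{equation}
Take $\Gamma=\Gamma_{\log r+2\pi i}$. By~\eqref{ims}, $\arg s(2\pi)\ge1/\rho(2\pi)$, so
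$\Gamma$ stays at distance at least $c/\rho(2\pi)$ from the integers. By~\eqref{abs},
\begin{equation}\label{Rb}
\mathcal R\le C\rho(2\pi)^2e^{\re H(s(2\pi))}+Cr^{-\sigma}.
\end{equation}
Here we used that the second term in~\eqref{abs} occurs only in Case~II, where the
distance to the integers is at least $c$.

Since $s'(t)=i/g''(s)$ and $H'(s)=sg''(s)$, we have
\[
\frac{\rm d}{{\rm d}t}\re H(s(t))=-\im s(t),\qquad
\frac{\rm d}{{\rm d}t}\log\rho(t)=-\im\frac{s(t)}{h(s(t))}\,.
\]
By~\eqref{argP}, $|\arg(s/h(s))|\le C\arg s$. So the derivative of $\log\rho(t)$ is
$O(\im s/|h(s)|)=o(\im s)$.

Put $X=\int_\psi^{2\pi}\im s(t)\dd t$. The oscillation of $\log\rho(t)$ on $[\psi,2\pi]$
is $o(X)$. At a point of $[\pi,2\pi]$ where $\im s(t)$ is smallest, \eqref{ims} gives
$\log\rho(t)=o(X)$. Hence $\log\rho(t)=o(X)$ on all of $[\psi,2\pi]$, and for large $r$,
\[
\rho(2\pi)^2e^{\re H(s(2\pi))}=e^{\re H(s(\psi))-X+o(X)}
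\le\rho(\psi)^{-2N}e^{\re H(s(\psi))}.
\]
Since $g''(s(\psi))\to0$, this is absorbed by the error term in $\mathcal T(\log z)$.
Now \eqref{AP}, \eqref{Iw} and~\eqref{Rb} give~\eqref{eqE}.\qed

\appendix

\section{Proof of Theorem~\ref{thR}}

\subsection{An integral representation.}
Let $F$ be analytic in $\re s>0$ and real on the positive ray, with $\im F\ge0$ in the
first quadrant. Then $F(\sqrt u)$ has non-negative imaginary part in the upper
half-plane, and is analytic and real on $(0,\infty)$. By Nevanlinna's representation,
there are $b\ge0$ and a positive measure $\nu$ on $[0,\infty)$ such that, for
$s=\sigma+it$,
\begin{equation}\label{nev}
\im F(s)=2\sigma t\Bigl(b+\int\frac{{\rm d}\nu(v)}{|s^2+v^2|^2}\Bigr),\qquad
F'(s)=2s\Bigl(b+\int\frac{{\rm d}\nu(v)}{(s^2+v^2)^2}\Bigr).
\end{equation}
Note that
\begin{equation}\label{fact}
|s^2+v^2|^2=\bigl(\sigma^2+(t-v)^2\bigr)\bigl(\sigma^2+(t+v)^2\bigr).
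\end{equation}

\subsection{Decay on vertical lines.}
A real shift of $s$ changes the estimates below only by constants, so we take
$\sigma_0=0$. Since $\im\Phi(\sigma+it)=-\partial_t\log|\gamma(\sigma+it)|$,
\eqref{nev} applies to $F=\Phi$. Put
\[
\Lambda(t)=\log\frac{\gamma(\rho)}{|\gamma(\rho+it)|}=\int_0^t\im\Phi(\rho+i\tau)\dd\tau.
\]
From~\eqref{nev} we get at once
\begin{equation}\label{loc}
|g''(s)|\le Cg''(\rho)\quad(|s-\rho|\le\rho/2),\qquad
\Lambda(t)\ge cg''(\rho)t^2\quad(|t|\le2\rho).
\end{equation}
For larger $t$ we use the values of $h$ at larger scales.

\begin{lemma}\label{lemtail}
Let $t\ge2\rho$ and $t_*=(\rho t^2)^{1/3}$. Then
$\displaystyle\Lambda(t)\ge c\int_\rho^{t_*}\frac{h(u)}u\dd u$, with an absolute
constant $c>0$.
\end{lemma}

\begin{proof}
Both sides are linear in $(b,\nu)$. The coefficient of $b$ is $\rho t^2$ on the left,
and at most $\frac23t_*^3=\frac23\rho t^2$ in the integral on the right. It remains to
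compare
\[
k_1(v)=\int_0^t\frac{2\rho\tau\dd\tau}{|(\rho+i\tau)^2+v^2|^2}
\quad\text{with}\quad
k_2(v)=\int_\rho^{t_*}\frac{2u^2\dd u}{(u^2+v^2)^2}
\le C\min\Bigl(\frac1{\rho+v},\frac{\rho t^2}{v^4}\Bigr).
\]
If $v+\rho\le t$, we keep only $v+\rho/2\le\tau\le v+\rho$ in the first integral, and
\eqref{fact} gives $k_1(v)\ge c/(\rho+v)$. If $v+\rho>t$, then $v\ge t/2\ge\rho$. The
denominator in $k_1$ is then at most $Cv^4$, and $k_1(v)\ge c\rho t^2/v^4$.
\end{proof}

\subsection{Completing the proof.}
Let $|t|\ge2\rho$. By monotonicity and~\eqref{loc}, $\Lambda(t)\ge ch(\rho)$. By
Lemma~\ref{lemtail}, $\Lambda(t)\ge c\log(|t|/\rho)\inf_{u\ge\rho}h(u)$. Averaging the
two bounds, we find that, for every $M$ and all $\rho\ge\rho(M)$,
\begin{equation}\label{tail}
|\gamma(\rho+it)|\le\gamma(\rho)\,e^{-ch(\rho)}(|t|/\rho)^{-M},\qquad|t|\ge2\rho.
\end{equation}
This gives absolute convergence, independence of $\sigma$, and smoothness of $K$. For
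$x=e^{\Phi(\rho)}$, $s_0=\rho$ and large $\rho$,
\[
(-x)^nK^{(n)}(x)=\frac{e^{-H(\rho)}}{2\pi i}
\int_{\rho-i\infty}^{\rho+i\infty}s(s+1)\cdots(s+n-1)\,e^{\Delta(s)}\dd s.
\]
Divide by $\rho(\rho+1)\cdots(\rho+n-1)$, and note that
$\re\Delta(\rho+it)=-\Lambda(t)$. By~\eqref{loc} and~\eqref{tail}, the part
$|t|\ge\delta\rho$ of the integral is $O(\rho e^{-ch(\rho)})$. By~\eqref{loc},
Lemma~\ref{lemsp} applies to $-g$ on the arc $s(\tau)=\rho(1+i\tau)$, $|\tau|\le\delta$.
For $n=0$ it gives~\eqref{eqK}. For $n\ge1$, its assertion about an additional factor
gives the formula for $K^{(n)}$.\qed

\section{Exponential functionals of subordinators}

\subsection{}
We use the following known facts~\cite{PS}. For $\re s>0$, one has
$\gamma(s)=\Gamma(s)/W_\phi(s)$. The function $W_\phi$ is analytic and zero-free there,
satisfies $W_\phi(s+1)=\phi(s)W_\phi(s)$, and is given by the locally uniformly
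convergent product
\[
W_\phi(s)=\frac{e^{-c_\phi s}}{\phi(s)}\prod_{k\ge1}\frac{\phi(k)}{\phi(s+k)}\,
e^{s\phi'(k)/\phi(k)},\qquad c_\phi\in\mathbb R.
\]
Put $\ell(s)=\log s-\log\phi(s)$ and $V=\im\ell$, and write $s=\sigma+it$. Together
with the Weierstrass product for $\Gamma$, these facts give
\begin{equation}\label{diff}
g(s+1)-g(s)=\ell(s),\qquad\im\Phi(s)=-\sum_{k\ge0}\partial_\sigma V(s+k).
\end{equation}

\subsection{Checking the hypotheses of Theorem~\ref{thR}.}
Since $\phi\in\mathcal P$, \eqref{argp} gives $0\le V(s)\le2\arg s$ in the first
quadrant. So~\eqref{nev} applies to $F=\ell$. By~\eqref{nev} and~\eqref{fact}, for
$t>0$ the function $V/\sigma$ is non-increasing in $\sigma$, and
$|\partial_\sigma^jV|\le C_jV/\sigma^j$. Also
$\int_0^\infty\partial_\sigma V(s+u)\dd u=-V(s)$. The trapezoidal rule, applied to the
sum in~\eqref{diff}, now yields
\[
|\im\Phi(s)-V(s)|\le\frac12|\partial_\sigma V(s)|
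+\frac18\int_0^\infty|\partial_\sigma^3V(s+u)|\dd u\le\frac C\sigma\,V(s),
\qquad\sigma\ge1.
\]
Hence $\im\Phi\ge0$ for $t>0$ and large $\sigma$. This is the required monotonicity.
Dividing by $t$ and letting $t\to0$, we also get
\begin{equation}\label{gl}
g''(\rho)=\bigl(1+O(1/\rho)\bigr)\ell'(\rho),\qquad0<\ell'(\rho)\le1/\rho.
\end{equation}

Next,
\[
\rho^2\ell'(\rho)=\frac\rho{\phi(\rho)}
\Bigl(q+\int_0^\infty\bigl(1-(1+\rho y)e^{-\rho y}\bigr)\,\mu({\rm d}y)\Bigr).
\]
The first factor increases to $1/d$, and the second to $q+\mu(0,\infty)$. Under the
assumptions of the Corollary, both limits are positive and at least one is infinite.
So $h(\rho)\to\infty$, and Theorem~\ref{thR} applies. By Mellin inversion, $K$ is the
density of $\mathcal I$.

\subsection{Proof of the Corollary.}
Write $\omega=\omega(x)$, so that $\ell(\omega)=\log x$ and
$\ell'(\omega)=1/(x\omega'(x))$. By~\eqref{diff} and the mean value theorem,
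$\Phi(\rho)=\log x$ for some $\rho\in(\omega,\omega+1)$. By~\eqref{loc}, Cauchy's
estimates and~\eqref{gl},
\[
g''(\rho)=\frac{1+O(1/\omega)}{x\omega'(x)},\qquad
-H(\rho)=g(\rho)-\rho\log x=g(\omega)-\omega\ell(\omega)+O(1/\omega).
\]
By~\eqref{diff} and the trapezoidal rule,
\[
\int_1^2g(u)\dd u+\int_1^\omega\ell(u)\dd u=\int_\omega^{\omega+1}g(u)\dd u
=g(\omega)+\tfrac12\ell(\omega)+O(1/\omega).
\]
Integration by parts and the substitution $y=e^{\ell(u)}$ give
\[
\int_1^\omega\ell(u)\dd u-\omega\ell(\omega)
=\log\phi(1)-\int_{1/\phi(1)}^x\frac{\omega(y)}y\dd y.
\]
Combining these relations, we obtain
\[
\frac{e^{-H(\rho)}}{\sqrt{2\pi g''(\rho)}}
=\bigl(1+O(1/\omega)\bigr)\,C_\phi\sqrt{\omega'(x)}\,
\exp\Bigl(-\int_{1/\phi(1)}^x\frac{\omega(y)}y\dd y\Bigr).
\]
Finally, $\rho(\rho+1)\cdots(\rho+n-1)=\omega^n(1+O(1/\omega))$ and
$1/\omega\le x\omega'(x)/\omega^2\sim1/h(\rho)$. The Corollary now follows from
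Theorem~\ref{thR}.\qed

\end{document}
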